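\documentclass{amsart}

\usepackage{amssymb}
\usepackage{times,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{notation}[subsection]{Notation}
\newtheorem*{conventions*}{Conventions}

\numberwithin{equation}{subsection}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}

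\begin{document}

\title{Crystalline cohomology and de Rham cohomology of singular lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of degrees in which Berthelot's comparison between
crystalline and de Rham cohomology holds for a flat lift with arbitrary
singularities. If the special fibre is a local complete intersection whose
singular locus has codimension $c$, the comparison map is bijective below degree
$c$ and injective in degree $c$, and locally it never does better. For every
other singularity it fails already in degree $0$.
\end{abstract}

\maketitle

\noindent
Let $X$ be a scheme of finite type over the Witt vectors of a perfect field, and
let $S$ be a closed subscheme of its special fibre $X_0$. When $X$ is smooth,
the de Rham complex of the divided power envelope of $S$ in $X$ computes the
crystalline cohomology of $S$ \cite[Theorem V.2.3.2]{Berthelot}. Bhatt and de
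Jong \cite[Theorems 3.2 and 3.6]{BdJ} deduce this from a vanishing theorem on
the crystalline site, which also supplies a comparison map for singular $X$.
Later extensions keep some form of smoothness, as with the pd-smooth log
thickenings of Beilinson \cite{Beilinson} and the Cartier smooth algebras
studied by Bouis \cite{Bouis}, or else replace the de Rham complex by the derived
one, as Bhatt \cite{BhattDDR} and Mao \cite{Mao} do for local complete
intersections (lci) and quasisyntomic rings. On the negative side, Berthelot and
Ogus \cite[Appendix (A.2)]{BO83} found a fat point with torsion in its
crystalline $H^0$, and Bhatt \cite{BhattTorsion} showed that several kinds of
isolated lci singularities make crystalline cohomology infinitely generated.

\medskip\noindent
In this note we determine how much of the comparison theorem is true without
smoothness. Suppose that $X$ is flat and that $S = X_0$, or more generally that
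$S \to X_0$ is a regular immersion. Let $c$ be the codimension in $S$ of the
locus where $X$ is not smooth, and let $\delta$ be the first degree in which the
fibre of the comparison map has a non-zero cohomology sheaf. Our main result,
Theorem \ref{theorem-main}, is the formula
$$
\delta = \begin{cases}
c+1 & \text{if $X_0$ is lci along $S$,}\\
0 & \text{otherwise.}
\end{cases}
$$
The smooth case is $c = \infty$. It follows, for instance, that the de Rham
cohomology of a proper flat lci scheme depends only on its special fibre in
degrees less than $c$. For arbitrary $S$ we do not obtain a formula. We prove
upper and lower bounds, and show that one singular point always breaks the
comparison for the structure sheaf (Theorem \ref{theorem-general}).

\medskip\noindent
In the lci case, the weaker bound $\delta \geq c$ is a depth argument of a kind
familiar from singularity theory (compare \cite{Greuel}), and may be known. The
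last degree is lost modulo $p^e$; we gain it from a theorem of Musta\c{t}\u{a}
and Popa \cite{MP} in characteristic $0$. The upper bounds use Grothendieck's
linearisation, higher forms of the $p$-curvature, and explicit torsion in
divided power envelopes.

\begin{conventions*}
We fix a perfect field $k$ of characteristic $p > 0$, and put $W = W(k)$ and
$\Sigma = \Spec(W)$. Envelopes are taken relative to the usual divided powers on
$pW$. We write $\gamma_m$ for divided powers, with $\gamma_m = 0$ for $m < 0$,
and $\gamma_E(f) = \prod \gamma_{E_i}(f_i)$ for a multi-index $E$. The symbol
$C\langle \xi \rangle$ denotes an uncompleted divided power polynomial algebra,
with basis $\xi^{[E]}$. Differential forms are ordinary exterior powers of
K\"ahler differentials over $W$. Crystals are crystals in quasi-coherent
modules. We use the basic properties of envelopes from \cite[\S 3]{BO78} freely,
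in particular their compatibility with flat base change. The results quoted from
\cite{BdJ} are stated there for $k = \mathbf{F}_p$; see \cite{Stacks} for a
general base.
\end{conventions*}

\section{Review of the comparison map}
\label{section-review}

\noindent
Let $X$ be a $\Sigma$-scheme of finite type and let $S \subset X_0$ be a closed
subscheme. (Allowing $p$ to be merely nilpotent on $S$ gives nothing new:
reducing $S$ modulo $p$ changes neither its envelopes nor its crystals and their
cohomology.) Let $T_e$ be the divided power envelope of $S$ in
$X \otimes W/p^e$. Its sheaf of differentials compatible with divided powers is
$\cO_{T_e} \otimes_{\cO_X} \Omega^1_X$, whether or not $X$ is smooth.

\medskip\noindent
Let $u_S$ be the projection from the crystalline topos of $S/\Sigma$ to the
Zariski topos of $S$. For a crystal $\cF$ there are maps
$$
Ru_{S*}\cF \longleftarrow Ru_{S*}(\cF \otimes \Omega^\bullet_{S/\Sigma})
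\longrightarrow \lim_e \big(\cF_{T_e} \otimes_{\cO_X} \Omega^\bullet_X\big),
$$
given by truncation and by restriction to the $T_e$. The limit is also a derived
limit, since the transition maps are surjections of quasi-coherent sheaves. The
first map is an isomorphism by \cite[Theorem 3.2]{BdJ}. We call the resulting
map from left to right the {\em comparison map}. It is functorial in $X$, and is
an isomorphism for smooth $X$ by \cite[Theorem 3.6]{BdJ}.

\medskip\noindent
Write $\cN(\cF)$ for the fibre of the comparison map, i.e., its cone shifted by
$-1$, and set
$$
\delta(\cF) = \inf \{ j : \cH^j(\cN(\cF)) \neq 0 \} \in \{0,1,\dots,\infty\}.
$$
Thus $\delta(\cF) > m$ means that the comparison map is bijective in degrees
less than $m$ and injective in degree $m$. One may test this on cohomology
sheaves, on the hypercohomology of all open subsets of $S$, or on that of a
basis of open subsets. We abbreviate $\cO_{S/\Sigma}$ to $\cO$.

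\medskip\noindent
Throughout, $Z \subset S$ is the closed set of points of $S$ at which
$X \to \Sigma$ is not smooth, and
$$
c = \inf_{z \in Z} \dim \cO_{S,z}.
$$

\section{The comparison for singular affines}
\label{section-affine}

\noindent
All the work for the main theorem is local, so we take $X$ to be affine in this
section. We start by making $\cN(\cF)$ explicit.

\begin{notation}
\label{notation-affine}
Let $X = \Spec(R)$ and $S = \Spec(A)$. Write $R = P/K$ and $A = P/I$, with $P$ a
smooth $W$-algebra, and put $\cC = I/(I^2 + pP)$. Let $D$ and $B$ be the
{\em uncompleted} divided power envelopes of $P \to A$ and $R \to A$. Then $B$ is
the quotient of $D$ by the elements $\gamma_m(f)$ with $f \in K$ and $m \geq 1$.
Put $D_e = D/p^e$, and let $N_e \subset D_e \otimes_P \Omega^\bullet_P$ be the
differential graded ideal generated by these elements. We include $e = \infty$ by
setting $D_\infty = \lim D_e$ and $N_\infty = \lim N_e$.

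If a crystal $\cF$ has value $M_e$ on $D_e$, put
$$
N_e(\cF) = \ker\big(M_e \otimes_P \Omega^\bullet_P \to
(M_e \otimes_D B) \otimes_R \Omega^\bullet_R\big).
$$
These complexes have surjective transition maps. The comparison theorem for $P$
shows that $\lim N_e(\cF)$ computes $R\Gamma(S,\cN(\cF))$. In particular,
$N_\infty$ and $N_e$ compute this for $\cF = \cO$ and $\cF = \cO/p^e$, and their
cohomology is independent of $P$.

We shall refer to the following condition.
\begin{enumerate}
\item[(R)] There is a flat map $W[u_1,\dots,u_b] \to R$, $u_i \mapsto g_i$, with
$A = R/(p,g_1,\dots,g_b)$.
\end{enumerate}
If $X$ is flat and $S \to X_0$ is a regular immersion, then (R) holds near each
point of $S$ by the local criterion for flatness. It implies that
$B = R \otimes_{W[u]} W\langle u \rangle$ is $p$-torsion free, and that $A$ is
lci if and only if $X_0$ is lci along $S$.
\end{notation}

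\subsection{Some generalities on divided power envelopes}

\noindent
We need two kinds of derivations on envelopes. The first is the usual one. If
$x_1,\dots,x_n$ are \'etale coordinates on $P$, the derivations
$\partial_i = \partial/\partial x_i$ extend to $D$, with
$\partial_i \gamma_m(g) = \gamma_{m-1}(g)\partial_i g$. For finite $e$, the
substitution $x \mapsto x + \xi$ extends to a divided power homomorphism
\begin{equation}
\label{equation-taylor}
D_e \to D_e\langle \xi \rangle, \qquad
a \mapsto \sum\nolimits_E \partial^E(a)\, \xi^{[E]}.
\end{equation}
Hence the $\partial_i$ are locally nilpotent on $D_e$. If
$P = W[x_1,\dots,x_n]$, the substitution is defined without reducing modulo
$p^e$, so the $\partial_i$ are locally nilpotent on $D$ itself.

\medskip\noindent
The second kind is $P$-linear; for $s = 1$ it is a universal form of the
$p$-curvature. For $s \geq 1$, let $\varphi_s : A \to D_1$ send an element to the
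$p^s$-th power of any lift.

\begin{lemma}
\label{lemma-derivation}
Let $q = p^s$ with $s \geq 1$. There is a $P$-linear derivation
$v_s : D_1 \to D_1 \otimes_{\varphi_s,A} \cC$ such that
$v_s(\gamma_m(g)) = \gamma_{m-q}(g) \otimes g$ for all $g \in I$.
\end{lemma}

\begin{proof}
By its construction \cite[Theorem 3.19]{BO78}, $D_1$ is the quotient of the
divided power algebra $\Gamma_{P/p}(I/pP)$ by the relations $\gamma_1(g) = g$.
So a $P$-algebra map out of $D_1$ is the same as a family of power series
$\epsilon_g(y) = 1 + gy + \cdots$ over a $P/p$-algebra, indexed by
$g \in I/pP$, such that
$$
\epsilon_{g+g'}(y) = \epsilon_g(y)\epsilon_{g'}(y), \qquad
\epsilon_{ag}(y) = \epsilon_g(ay), \qquad
\epsilon_g(y+y') = \epsilon_g(y)\epsilon_g(y').
$$
Over the trivial square-zero extension of $D_1$ by
$D_1 \otimes_{\varphi_s,A} \cC$, both $\sum_m \gamma_m(g)y^m$ and
$1 + (1 \otimes g)y^q$ satisfy the three identities. Their product has linear
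coefficient $g$, and defines $\mathrm{id} + v_s$.
\end{proof}

\subsection{The main theorem for affines}

\noindent
The rest of this section is devoted to the following result.

\begin{theorem}
\label{theorem-affine}
Assume {\rm (R)}.
\begin{enumerate}
\item If $A$ is not lci, then $H^0(N_e) \neq 0$ for $1 \leq e \leq \infty$.
\item If $A$ is lci and $Z \neq \emptyset$, the first non-zero cohomology group
of $N_e$ is in degree $c$ for $e < \infty$, and in degree $c+1$ for
$e = \infty$.
\end{enumerate}
\end{theorem}

\noindent
We treat part (1), then the upper bound in (2), and then the lower bound. Part
(1) comes from torsion in $D$. For lci rings the completed envelope is known to
be torsion free (see \cite[\S 4]{Lau}); our first lemma is a converse.

\begin{lemma}
\label{lemma-torsion}
Assume {\rm (R)}, and that $A$ is not lci. Then $D$ contains a $p$-power torsion
element which is not in $pD$.
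\end{lemma}

\begin{proof}
Suppose that all torsion lies in $pD$. This persists under localisation, so we
may replace $P$ by its local ring $(P,\fm)$ at a generic point of the non-lci
locus of $S$. Let $K'$ be the kernel of $P \to R/(g)$. As $R/(g)$ is flat over
$W$, we have $K'/pK' = I/pP$. Choose minimal generators $f_1,\dots,f_\mu$ of
$K'$; they form a basis of $\cC/\fm\cC$. If $h$ is the height of $I/pP$ in
$P/p$, then $\mu > h$.

First assume that $\dim A = 0$, so that $\dim P/p = h$. Modulo $\fm$, the
coordinates of $v_1$ are derivations of $D/\fm D$, and the $i$-th one acts on the
elements $\gamma_{pE}(f)$ by lowering $E_i$ by one. Composing these derivations
and projecting to $P/\fm$ shows that the $\gamma_{pE}(f)$ are linearly
independent in $D/\fm D$. The quotient $D'$ of $D$ by its torsion is a subring
of $P[1/p]$, and $D'/\fm D' = D/\fm D$ by assumption. Therefore the ideal
$$
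J_w = (pw)! \sum\nolimits_{|E| \leq w} P\,\gamma_{pE}(f) \subset P
$$
needs $\binom{w+\mu}{\mu}$ generators. It contains $(pw)!$ and the $f_i^{pw}$,
hence $\fm^l$ for some $l = O(w)$. So its number of generators is at most the
length of the cokernel of $p$ on $J_w/\fm^{l+1}$. This equals the length of the
kernel, which is at most the length of the kernel of $p$ on $P/\fm^{l+1}$. The
latter is the length of $P/(p,\fm^{l+1})$, which is $O(w^h)$. This contradicts
$\mu > h$.

Now assume that $\dim A > 0$. Let $\fp$ be a minimal prime of $I$ of height $h$
in $P/p$. Then $A_\fp$ is a complete intersection, so $\cC_\fp$ is free of rank
$h$. Choose a valuation ring of $\kappa(\fp)$ dominating $P/\fp$. After
renumbering, $f_1,\dots,f_h$ is a basis of the lattice in
$\cC \otimes \kappa(\fp)$ spanned by all the $f_i$ over this valuation ring. It
is then a basis of $\cC_\fp$; let $\lambda_1,\dots,\lambda_h : \cC \to A_\fp$ be
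the coordinate functions. The $A$-subalgebra of $A_\fp$ generated by the
$\lambda_j(f_i)$ maps to the valuation ring. Let $V \subset A_\fp$ be its
localisation at the centre of the valuation. Thus $V$ is a noetherian local
ring, $A \to V$ is local, and $\lambda_j(\cC) \subset V$.

Since $f_1,\dots,f_h$ generate $K'_\fp$, there is a relation
$\sum_{i=1}^{h+1} a_if_i = 0$ in $P$ with $a := a_{h+1} \notin \fp$. For
$q = p^s$, consider
$$
\tau = \sum_{i=1}^{h+1} a_i\,\gamma_q(f_i)
\prod_{j \leq h+1,\ j \neq i} \gamma_{q-1}(f_j) \in D.
$$
We have $q\tau = (\sum a_if_i)\prod_{j \leq h+1}\gamma_{q-1}(f_j) = 0$, so
$\tau$ vanishes in $D_1$. Apply $v_s$, and then the coordinate of $f_{h+1}$ on
$\cC/\fm\cC$. Writing $\fm^{[q]}$ for the ideal generated by $q$-th powers of
elements of $\fm$, we get
\begin{equation}
\label{equation-deep}
a \prod\nolimits_{j \leq h} \gamma_{q-1}(f_j) \in \fm^{[q]}D_1.
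\end{equation}
Put $D_V = D_1 \otimes_{\varphi_1,A} V$. The map $(1 \otimes \lambda_j)v_1$
extends to a derivation $\psi_j$ of $D_V$, linear over $P$ and $V$. It sends
$\gamma_m(f_j)$ to $\gamma_{m-p}(f_j)$, and kills $\gamma_m(f_i)$ for
$i \leq h$, $i \neq j$. Applying $\prod_j \psi_j^{q/p-1}$ to
\eqref{equation-deep} gives
$$
\sigma := a \prod\nolimits_{j \leq h} \gamma_{p-1}(f_j) \in \fm_V^{q/p}D_V.
$$
The element $\sigma$ is independent of $q$. Let $J = \ker(D_1 \to A)$ and
$Q = D_1/J^{[h(p-1)+1]}$. As $k$ is perfect, $Q$ is a finite $A$-module via
$\varphi_1$. By Krull's intersection theorem, $\sigma$ vanishes in
$Q \otimes_{\varphi_1,A} V$, hence in $Q_\fp$. But at $\fp$ the ideal $I/pP$ is
generated by the regular sequence $f_1,\dots,f_h$, so
$(J^{[m]}/J^{[m+1]})_\fp$ is free over $A_\fp$ on the $\gamma_E(f_1,\dots,f_h)$
with $|E| = m$. Thus $\sigma \neq 0$ in $Q_\fp$, a contradiction.
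\end{proof}

\noindent
The upper bound rests on the next lemma, which makes no assumption on $R$ or $A$.

\begin{lemma}
\label{lemma-key}
Let $\fq \supset I$ be a prime of $P$ and let $1 \leq e \leq \infty$. Put
$\rho = \dim A_\fq$ if $e < \infty$, and $\rho = \dim A_\fq + 1$ if
$e = \infty$. Assume that $H^j(N_e) = 0$ for $j \leq \rho$. If $f \in K$ and
$df$ vanishes in $\Omega^1_P \otimes \kappa(\fq)$, then
$\gamma_m(f) \in \fq\,(N^0_e)_\fq$ for all large $m$.
\end{lemma}

\begin{proof}
Choose a surjection $W[s_1,\dots,s_n] \to P$, $s_i \mapsto x_i$, with
$n \geq 1$, and write $\fq$ also for the inverse image of $\fq$. The
differential at $\fq$ of a lift of $f$ lies in the span of the differentials of
the kernel. So, after multiplying $f$ by an element outside $\fq$, we have
$f = F(x)$ for a polynomial $F$ whose partial derivatives lie in $\fq$.

We first linearise. Let
$L = (D_e \otimes_P \Omega^\bullet_P)\langle \xi_1,\dots,\xi_n \rangle$, with
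$\xi_i$ in degree $0$ and $d\xi_i^{[m]} = \xi_i^{[m-1]}dx_i$, and let
$LN = N_e\langle \xi \rangle \subset L$. The increasing filtration of $LN$ by
degree in $\xi$ has sums of copies of $N_e$ as graded pieces, so $H^j(LN) = 0$
for $j \leq \rho$. Both complexes are linear over the ring $C = H^0(L)$, which
we make a $W[s]$-algebra by $s_i \mapsto x_i - \xi_i$. Put
$$
\Delta = F(s) - F(s+\xi) = \sum\nolimits_{E \neq 0} b_E(s)\,\xi^E, \qquad
w_m = \sum_{j=1}^m \gamma_j(f)\gamma_{m-j}(\Delta) \in LN^0.
$$
In $L$ we have $\Delta = F(s) - f$, so $d\Delta = -df$ and
$dw_m = -\gamma_{m-1}(\Delta)\,d\Delta$.

Let $y_1,\dots,y_\rho \in \fq \subset W[s]$ consist of lifts of a system of
parameters of $A_\fq$, together with $p$ if $e = \infty$. We claim that every
element of $\fq$ is nilpotent in $C_\fq/(y)$. This is clear for $p$, and it
remains to check it for $G \in \ker(W[s] \to A)$. In $L^0$ we have
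$G(s) = G(x) + \Delta'$ with $G(x) \in I$ and $\Delta' \in (\xi)$. The element
$\sum_{j=0}^p \gamma_j(G(x))\gamma_{p-j}(\Delta')$ is closed, and multiplying it
by $p!$ gives $G(s)^p$. So $G(s)^p \in pC$, which proves the claim.

Let $\Kos(y)$ be the Koszul complex of $y$ over $C_\fq$, in degrees
$[-\rho,0]$. Then $H^0(LN \otimes_C \Kos(y)) = 0$, so the boundary map
\begin{equation}
\label{equation-boundary}
d : LN^0_\fq/(y) \longrightarrow H^1\big(LN^{\geq 1} \otimes_C \Kos(y)\big)
\end{equation}
is injective. We will show that it kills $w_m$ for large $m$. Then
$w_m \in (y)LN^0_\fq$, and setting $\xi = 0$ proves the lemma.

We check the vanishing in a universal case. Let $U$ be the polynomial ring over
$\mathbf{Z}$ on variables $\beta_E$, for $0 < |E| \leq \max(1,\deg F)$. Put
$\Omega = \Omega^\bullet_{U\langle \xi \rangle/U}$ (compatible with divided
powers) and $\Delta_U = \sum \beta_E\xi^E$. Sending $\beta_E$ to $b_E(s)$ gives
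a map of differential graded algebras $\Omega \to L$. Adjoin a variable $v$ of
degree $0$, and give $\Omega[v]$ the differential
$$
\omega v^j \mapsto (d\omega)v^j - (d\Delta_U \wedge \omega)v^{j-1},
\qquad v^{-1} := 0.
$$
The terms $\Omega^iv^j$ with $i+j \geq n$ form a subcomplex. The quotient $Q$ is
a bounded complex of free $U$-modules. There is a $U$-linear map of complexes
$$
\theta : Q \to LN^{\geq 1}[1], \qquad
\theta(\omega v^0) = d\Delta \wedge \omega, \qquad
\theta(\omega v^j) = 0 \quad (j > 0).
$$
It lands in $LN$ because $d\Delta = -df$, and it is defined on $Q$ because
$\Omega^{n+1} = 0$. The element
$\zeta_m = \sum_{j<n} \gamma_{m-1-j}(\Delta_U)v^j$ is a cocycle in $Q^0$, and
$\theta(\zeta_m) = -dw_m$.

The $b_E$ with $|E| = 1$ lie in $\fq$. By the claim, there is an $l$ such that
the regular sequence $y'$ in $U$ formed by $p^l$ and the $\beta_E^l$ with
$|E| = 1$ maps into $(y)C_\fq$. Hence $U \to C_\fq$ extends to a map of Koszul
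complexes $\Kos(y') \to \Kos(y)$. Modulo $y'$, the element $\Delta_U$ is a
finite sum of terms $a\xi_i$ with $a$ nilpotent. As
$\gamma_m(a\xi_i) = a^m\xi_i^{[m]}$, it follows that $\zeta_m \in (y')Q^0$ for
large $m$. Since $Q \otimes_U \Kos(y') \to Q/(y')$ is a quasi-isomorphism,
$\zeta_m$ is a boundary in $Q \otimes_U \Kos(y')$. Applying $\theta$ shows that
\eqref{equation-boundary} kills $w_m$.
\end{proof}

\noindent
We turn to the lower bound. Modules supported on $S$ will be viewed as sheaves
on $S$, so that cohomology $H^j_Z$ with supports in $Z$ is functorial for
differential operators. The next lemma is the depth argument mentioned in the
introduction.

\begin{lemma}
\label{lemma-depth}
Assume that $K/K^2$ is a free $R$-module. Let $\cF$ be a crystal and let
$e < \infty$. Put $\overline{M}_e = M_e \otimes_D B$, and assume that
$H^j_Z(M_e) = H^j_Z(\overline{M}_e) = 0$ for $j < m$.
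\begin{enumerate}
\item For $i \leq m$, the Koszul complex
$$
\overline{M}_e \otimes_R \big(\Gamma^i(K/K^2) \to
\Gamma^{i-1}(K/K^2) \otimes_P \Omega^1_P \to \cdots \to
R \otimes_P \Omega^i_P\big),
$$
placed in degrees $[0,i]$, is a resolution of
$\overline{M}_e \otimes_R \Omega^i_R[-i]$.
\item We have $H^j(N_e(\cF)) = 0$ for $j < m$, and
$$
H^m(N_e(\cF)) = \ker\big(H^m_Z(M_e)^{\nabla=0} \to
H^m_Z(\overline{M}_e \otimes_R \Omega^\bullet_R)\big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The complex in (1) has the stated cohomology in degree $i$. Its lower cohomology
is supported on $Z$, since $K/K^2 \to R \otimes_P \Omega^1_P$ is locally split
injective where $X$ is smooth. If its first non-zero cohomology were in degree
$j < i$, then its $H^j_Z$ would be non-zero. This is impossible, as $j < m$ and
the terms are summands of sums of copies of $\overline{M}_e$. This proves (1).

It follows that $H^j_Z(\overline{M}_e \otimes_R \Omega^i_R[-i]) = 0$ for $j < m$
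and all $i$, the case $i > m$ being trivial. So both de Rham complexes in the
definition of $N_e(\cF)$ have $H^j_Z = 0$ for $j < m$, and
$H^m_Z(M_e \otimes_P \Omega^\bullet_P) = H^m_Z(M_e)^{\nabla=0}$. Finally,
$N_e(\cF)$ is acyclic outside $Z$ by the comparison theorem for $\cF/p^e$, so its
cohomology equals its cohomology with supports in $Z$. The long exact sequence
gives (2).
\end{proof}

\noindent
To gain one more degree in the limit over $e$, we work in the following
situation, which is reached by shrinking $\Spec(P)$ whenever (R) holds and $A$
is lci.

\begin{construction}
\label{construction-H}
Assume that $P$ has \'etale coordinates and is flat over
$\Lambda = W[t_1,\dots,t_r,u_1,\dots,u_b]$, via $t_i \mapsto f_i$ and
$u_i \mapsto g_i$, with $K = (f)$ and $I = (p,f,g)$. Assume also that
$c < \infty$. Then $D = P \otimes_\Lambda W\langle t,u \rangle$. Let
$\Fil^m \subset D$ be the ideal generated by the $\gamma_E(f)$ with
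$|E| \geq m$. By flatness,
$\Fil^m/\Fil^{m+1} = B \otimes_R \Gamma^m(K/K^2)$.

Call a $P$-module {\em admissible} if it has the form $P \otimes_\Lambda Q_0$,
where $Q_0$ is $p$-torsion free and the $t_i,u_i$ are locally nilpotent on
$Q_0/p$. Examples are $D$, $B$, $\Fil^m$ and $D/\Fil^m$. If $Q$ is admissible,
then $Q/p^e$ is a filtered union of iterated extensions of copies of the
Cohen--Macaulay ring $A$. Hence $H^j_Z(Q/p^e) = 0$ for $j < c$. Consequently
$$
H(Q) := \lim_e H^c_Z(Q/p^e)
$$
is left exact on short exact sequences of admissible modules. It is $p$-torsion
free and $p$-adically separated, and $H(Q)/p$ injects into $H^c_Z(Q/p)$.

We have $\bigcap_m H(\Fil^m) = 0$ in $H(D)$. Indeed, $D/p$ is the direct sum of
its $P$-submodules generated by the $\gamma_{pE}(f,g)$, and $\Fil^m$ projects to
zero in any given summand for large $m$. So the intersection lies in $pH(D)$. As
$H(D/\Fil^m)$ is torsion free, the intersection is $p$-divisible, hence zero. In
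the same way, the filtration of $B$ by divided powers of $g$ induces a separated
filtration of $H(B)$.
\end{construction}

\noindent
The next two lemmas locate the supports of two modules. The first says that
elements of $H(B)$ have large support.

\begin{lemma}
\label{lemma-support}
The annihilator $\mathfrak{b} \subset R$ of a non-zero element $\beta \in H(B)$
lies in a prime of height at most $c$ which does not contain $p$.
\end{lemma}

\begin{proof}
Put $R' = R/(g)$. An associated prime $\fr$ of $H(R')$ does not contain $p$.
Dividing by a power of $p$, we see that it kills an element with non-zero image
in $H^c_Z(A)$. The associated primes of $H^c_Z(A)$ have height $c$ in the
Cohen--Macaulay ring $A$. So $\fr$ has height at most $c$ in $R'$.

The element $\beta$ has a non-zero initial form for the filtration by divided
powers of $g$, which we view in the polynomial module $H(R')[1/p][u]$. The
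associated primes of this $R'[u]$-module are of the form $\fr[u]$, with $\fr$ as
above. Initial forms of elements of $\mathfrak{b}$ in
$\mathrm{gr}_{(g)}R = R'[u]$ kill the initial form of $\beta$, so they all lie in
one such $\fr[u]$. This means that $g_1,\dots,g_b$ are analytically independent
in the non-zero local ring $(R/\mathfrak{b})_\fr$, which therefore has dimension
at least $b$. Since $\dim R_\fr \leq c+b$, the claim follows.
\end{proof}

\noindent
The second is our input from characteristic $0$.

\begin{lemma}
\label{lemma-generation}
Let $\cH = H^r_K(P[1/p])$. Let $\cH' \subset \cH$ be the smallest
$P[1/p]$-submodule stable under the $\partial_i$ which contains all elements
killed by $K^{c+1}$. Then $\cH/\cH'$ vanishes at every prime of $R[1/p]$ of
height at most $c$.
\end{lemma}

\begin{proof}
Let $Y'$ be an lci subscheme of dimension $d$ and codimension $r$ in a smooth
complex variety $Y$. Musta\c{t}\u{a} and Popa show that the Hodge filtration on
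$\cH^r_{Y'}(\cO_Y)$ is generated at level $d$, and that its $j$-th step is
killed by the $(j+1)$-st power of the ideal of $Y'$
\cite[Theorem 10.2 and \S 7]{MP}. Thus $\cH^r_{Y'}(\cO_Y)$ is generated over the
differential operators by the sections killed by the $(d+1)$-st power of that
ideal. This last assertion is unaffected by extension of the ground field, so it
holds over any field of characteristic $0$.

Let $\fr$ be a prime of $R[1/p]$ of height $d \leq c$. Choose
$w_1,\dots,w_l \in P$ lifting a transcendence basis of $\kappa(\fr)$ over
$W[1/p]$. Inverting the non-zero elements of $W[w]$ turns $P$ into a smooth
algebra over the fraction field of $W[w]$. The prime $\fr$ becomes a closed
point at which $V(K)$ has dimension $d$, and the first paragraph applies.
\end{proof}

\noindent
Playing these two lemmas against each other gives the additional degree.

\begin{lemma}
\label{lemma-extra}
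In the situation of Construction \ref{construction-H}, let $\cF$ be a crystal
for which the $M_e$ are finite free. Then $H^j(\lim N_e(\cF)) = 0$ for
$j \leq c$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma-depth} applies with $m = c$. It settles $j < c$, and shows that
the group in degree $c$ is $\lim H^c(N_e(\cF))$. Choose compatible bases of the
$M_e$, in which the connection is $\partial_i + \Theta_i$ for matrices
$\Theta_i$ over $D_\infty$. By Lemma \ref{lemma-depth}(2), a class in degree $c$
is a vector $\alpha$ with entries in $H(D)$ which satisfies
$\partial_i\alpha = -\Theta_i\alpha$ and dies in each
$H^c_Z(\overline{M}_e \otimes_R \Omega^\bullet_R)$. We must show $\alpha = 0$.

Filter $M_e \otimes_P \Omega^\bullet_P$ by the subcomplexes
$\Fil^{i-\bullet}M_e \otimes_P \Omega^\bullet_P$. The graded pieces are the
complexes of Lemma \ref{lemma-depth}(1). So the quotient by the step $i = c+1$
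maps quasi-isomorphically to $\overline{M}_e \otimes_R \Omega_R^{\leq c}$, and
$\alpha$ dies in $H^c_Z$ of this quotient. Projecting to its term of degree $0$
shows that the entries of $\alpha$ lie in $H(\Fil^{c+1})$.

Put $G = P \otimes_{W[u]} W\langle u \rangle$ and
$G_m = G/(f_1^m,\dots,f_r^m)$. Each $G_m$ is admissible, and is an iterated
extension of copies of $B$. Multiplication by $f_1 \cdots f_r$ embeds $G_m$ in
$G_{m+1}$ with admissible cokernel, and $\cH \otimes_P G = \colim G_m[1/p]$. Set
$$
\mathcal{J} = \colim_m H(G_m)[1/p];
$$
the transition maps are injective. The operator $\partial_i$ on
$\cH \otimes_P G$ carries $G_m$ into $G_{m+1}$, so it acts on $\mathcal{J}$. The
ring map $D \subset G[1/p] \to G_m[1/p]$ has bounded denominators, so $D_\infty$
acts on $\mathcal{J}$ as well. For the same reason, multiplication by
$\eta \in \cH$ maps $D$ into $p^{-l}G_m$ for some $l$ and $m$. It therefore
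induces a $D_\infty$-linear map $H(D) \to \mathcal{J}$, written
$\beta \mapsto \eta\beta$. The Leibniz rule holds by functoriality, and gives
$$
(\partial_i\eta)\alpha = (\partial_i + \Theta_i)(\eta\alpha).
$$
Hence the submodule of those $\eta \in \cH$ with $\eta\alpha = 0$ is stable under
the $\partial_i$. It contains every $\eta$ killed by $K^{c+1}$, since such an
$\eta$ kills $\Fil^{c+1}$. Thus $\cH\alpha$ is a quotient of $\cH/\cH'$. By Lemma
\ref{lemma-generation}, it vanishes at all primes of $R[1/p]$ of height at most
$c$. By Lemma \ref{lemma-support} and left exactness, no non-zero element of
$\mathcal{J}$ vanishes at all these primes. So $\cH\alpha = 0$.

Taking for $\eta$ the class of $(f_1 \cdots f_r)^{-m}$, we find that $\alpha$
dies in $H(G_m)[1/p]$. The map $G_m \to D/\Fil^m$ then shows that it dies in the
torsion free group $H(D/\Fil^m)$. As this holds for all $m$, we get
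$\alpha = 0$.
\end{proof}

\noindent
We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{theorem-affine}]
For (1), take $P$ to be a polynomial ring. The image in $D_e$ of the $p$-power
torsion of $D$ is non-zero by Lemma \ref{lemma-torsion}. It lies in $N^0_e$,
because $B$ is torsion free. The commuting operators $\partial_i$ preserve it
and are locally nilpotent on it, even for $e = \infty$. So it contains a
non-zero horizontal element.

The vanishing asserted in (2) can be checked on a basis of open subsets, where it
follows from Lemmas \ref{lemma-depth} and \ref{lemma-extra}. Suppose that the
next group vanishes too. Choose $\fq \in Z$ with $\dim A_\fq = c$, so that Lemma
\ref{lemma-key} applies. By the Jacobian criterion there is an $f \in K$ which
is non-zero in $K \otimes \kappa(\fq)$ and whose differential vanishes at $\fq$.
Then $\gamma_{p^s}(f) \in \fq\,(D_1)_\fq$ for large $s$. Applying $v_s$ and
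projecting along $D_1 \to \kappa(\fq)$, we see that $f$ vanishes in
$\cC \otimes \kappa(\fq)$. On the other hand, lift the $g_i$ to $P$. Since $p,g$
is a regular sequence on $R$, we have $K \cap (p,g) = (p,g)K$. So the composite
$$
K \otimes \kappa(\fq) \to \cC \otimes \kappa(\fq) \to
\big(I/(p,g)\big) \otimes \kappa(\fq)
$$
is an isomorphism. This contradicts the choice of $f$.
\end{proof}

\section{Global versions}
\label{section-global}

\noindent
We return to the setting of \S \ref{section-review}. We state the main theorem
and two consequences, and then discuss what remains true for an arbitrary closed
subscheme $S$.

\subsection{The exact range}

\noindent
As $\delta$ and $c$ are both computed locally, the affine result globalises at
once.

\begin{theorem}
\label{theorem-main}
Let $X$ be flat and of finite type over $\Sigma$, and let $S \to X_0$ be a
regular closed immersion, for example the identity. Let $c$ be the codimension in
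$S$ of the locus where $X$ is not smooth over $\Sigma$, and let $e \geq 1$ be an
integer.
\begin{enumerate}
\item If $X_0$ is lci at every point of $S$, then $\delta(\cO) = c+1$ and
$\delta(\cO/p^e) = c$. Moreover, $\delta(\cF) \geq c+1$ for every finite locally
free crystal $\cF$.
\item Otherwise, $\delta(\cO) = \delta(\cO/p^e) = 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The affine open subsets of $X$ satisfying (R) induce a basis of open subsets of
$S$. Apply Theorem \ref{theorem-affine} to them, and the comparison theorem where
$Z$ is empty. The assertion about $\cF$ follows from Lemma \ref{lemma-extra}.
\end{proof}

\noindent
For proper schemes we obtain an extension of \cite[Corollary 3.8]{BdJ}.

\begin{corollary}
\label{corollary-proper}
Let $X$ be proper and flat over $\Sigma$. Assume that $X_0$ is lci, with singular
locus of codimension $c$. Then
$$
H^i(X_0/\Sigma,\cO) \longrightarrow H^i(X,\Omega^\bullet_X)
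$$
is bijective for $i < c$ and injective for $i = c$. In particular, the source is
a finitely generated $W$-module for $i \leq c$. For $i < c$, the target is a
functor of $X_0$ and carries a Frobenius.
\end{corollary}

\begin{proof}
For $S = X_0$ we have $T_e = X \otimes W/p^e$. Combine Theorem
\ref{theorem-main} with the theorem on formal functions for the coherent sheaves
$\Omega^j_X$.
\end{proof}

\noindent
Finite generation can fail in degree $c+1$, as nodal curves show
\cite{BhattTorsion}. Our second consequence is that the torsion found by
Berthelot and Ogus, and the failure of base change deduced from it in
\cite[Example 3.11]{BdJ}, occur at every liftable singularity which is not lci.

\begin{corollary}
\label{corollary-base-change}
Let $X$ be affine, flat and of finite type over $\Sigma$. The following are
equivalent:
\begin{enumerate}
\item $X_0$ is lci;
\item the map
$k \otimes^L_W R\Gamma(X_0/\Sigma,\cO) \to R\Gamma(X_0/\Spec(k),\cO)$ is an
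isomorphism;
\item $H^0(X_0/\Sigma,\cO)$ is $p$-torsion free.
\end{enumerate}
\end{corollary}

\begin{proof}
That (1) implies (2) is \cite[Corollary 3.10]{BdJ}. Torsion in $H^0$ gives
cohomology in degree $-1$ on the left side of (2), so (2) implies (3). If (1)
fails, the horizontal element of $D_\infty$ found in the proof of Theorem
\ref{theorem-affine}(1) is torsion.
\end{proof}

\subsection{Arbitrary subschemes}

\noindent
Without a hypothesis on $S$ we have the following bounds. For
$Z = \emptyset$, part (1) is the statement of \cite[Theorem 3.6]{BdJ}.

\begin{theorem}
\label{theorem-general}
Let $X$ be of finite type over $\Sigma$, and let $S \subset X_0$ be any closed
subscheme.
\begin{enumerate}
\item Suppose that $X$ is flat and lci over $\Sigma$ along $S$. Let $\cF$ be a
crystal such that, locally and in Notation \ref{notation-affine},
$H^j_Z(M_e) = H^j_Z(M_e \otimes_D B) = 0$ for $j < m$ and all finite $e$. Then
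$\delta(\cF) \geq m$.
\item If $c > 0$, then $\delta(\cO) \leq c+1$, and $\delta(\cO/p^e) \leq c$ for
all $e \geq 1$.
\item If $Z \neq \emptyset$, then $\delta(\cO) < \infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma \ref{lemma-depth}(2). Suppose that (2) or (3) fails. Choose
$\fq \in Z$, with $\dim \cO_{S,\fq} = c$ in the first case and with $\fq$ closed
in the second. We work near $\fq$. Cutting $P$ down by elements of $K$ with
independent differentials, we may assume that $df$ vanishes at $\fq$ for all
$f \in K$. As $\fq \in Z$, we have $K_\fq \neq 0$.

Let $K_s \subset A \otimes_{\mathrm{Frob}^s,A} \cC$ be the submodule generated by
$1 \otimes K$. The derivation $v_s$, followed by $D_1 \to A$, maps $N^0_1$ into
$K_s$ and sends $\gamma_{p^s}(f)$ to $1 \otimes f$. Lemma \ref{lemma-key} and
Nakayama's lemma give $(K_s)_\fq = 0$ for large $s$. Thus $K$ maps to zero in
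$\cC \otimes \kappa(\fp)$ for all primes $I \subset \fp \subset \fq$, and hence
\begin{equation}
\label{equation-df}
df = 0 \quad \text{in } \Omega^1_P \otimes \kappa(\fp)
\qquad (f \in K,\ I \subset \fp \subset \fq).
\end{equation}
If $c > 0$, then $X$ is smooth at a minimal such $\fp$, and \eqref{equation-df}
forces $K_\fp = 0$. Since $P_\fq$ is a domain, this is a contradiction. So (2)
holds.

For (3), we are assuming that $N_\infty$ is acyclic. Choose $x_1,\dots,x_n$ such
that $p,x$ is a regular system of parameters at $\fq$. After shrinking, the $x_i$
are \'etale coordinates. We can arrange that $I$ is generated by $p$, by
$x' = (x_1,\dots,x_a)$, and by elements of $\fq^2$; put
$x'' = (x_{a+1},\dots,x_n)$. By \eqref{equation-df}, we may also assume that the
$\partial_if_j$ are nilpotent in $A$, where $f_1,\dots,f_r$ generate $K$.

We first show that the systems $\{H^j(N_e)\}_e$ are pro-zero, adapting an
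argument of Gray \cite{Gray}. Their $\lim$ and $\lim^1$ vanish. Let $Q_i$ be the
image of $H^j(N_{e+i})$ in $Q = H^j(N_e)$. Then $\lim^1 Q_i = 0$, so $Q$ maps
onto the complete metrisable group $\lim Q/Q_i$. As $Q$ is countably generated
over $W/p^e$, this group is a countable union of submodules of finite length,
each of which is discrete and closed. By Baire's theorem it is discrete. So the
$Q_i$ stabilise for every $e$, and they stabilise at zero because the limit
vanishes.

Next we construct operators on $N_e$ for finite $e$. The map
\eqref{equation-taylor} sends $f_j$ to $f_j + \Delta_j$, where $\Delta_j$ is a
finite sum of terms $y\xi_i$ with $y$ nilpotent. So $\gamma_m(\Delta_j) = 0$ for
large $m$, and the images of the $\gamma_m(f_j)$ have degree in $\xi$ bounded
independently of $m$. Given $\beta \in D_e$, there is thus an $l$ such that each
$\partial_i^l$ kills $\beta$ and all the $\gamma_m(f_j)$. If $q$ is a large power
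of $p$, then $p^e$ divides $\binom{q}{l'}$ for $0 < l' < l$. By the Leibniz rule,
$\Psi_i := \partial_i^q$ then commutes with multiplication by $\beta$,
$\gamma_m(f_j)$ and $df_j$. In particular, the $\Psi_i$, acting on coefficients,
are commuting endomorphisms of the complex $N_e$.

Put $C = W(\kappa(\fq))/p^{e_0}$, and let $\tau : D_{e_0} \to C\langle x \rangle$
be the map to the envelope of the point $\fq$. As $K_\fq \neq 0$, we can fix
$e_0$ with $\tau(K) \neq 0$. The image of $\tau$ has bounded degree in $x''$:
the $x_i$ are nilpotent in $C\langle x \rangle$, and high divided powers of
elements of $\fq^2$ vanish there. Choose $\beta \in N^0_{e_0}$ and a monomial
$x'^{[E]}x''^{[F]}$ with non-zero coefficient $\lambda$ in $\tau(\beta)$, with
$|F|$ as large as possible. The coefficients of forms in $N_{e_0}$ lie in
$N^0_{e_0} + \sum \partial_iN^0_{e_0}$, so their images also have degree at most
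$|F|$ in $x''$. Hence extracting the coefficient of
$x''^{[F]}dx_{a+1} \wedge \cdots \wedge dx_n$ is, up to sign, a map of complexes
$$
\pi : N_{e_0} \to \Omega[a-n], \qquad
\Omega := \Omega^\bullet_{C\langle x' \rangle/C}.
$$

Choose $e_0 < e_1 < \cdots < e_{a+1}$ such that each $N_{e_{i+1}} \to N_{e_i}$ is
zero on cohomology. Lift $\beta$ to $N^0_{e_{a+1}}$, and choose $q > |E|$ as
above for $e_{a+1}$ and $\beta$. Let $\Kos_\Psi(-)$ denote the total complex of
the cohomological Koszul complex of $\Psi_1,\dots,\Psi_a$. It has a functorial
filtration with $a+1$ graded pieces, each a sum of shifts of the argument. So
$\Kos_\Psi(N_{e_{a+1}}) \to \Kos_\Psi(N_{e_0})$ is zero on cohomology. The form
$$
\omega = \beta \prod\nolimits_{i \leq a} \gamma_{q-1-E_i}(x_i)\,
dx_1 \wedge \cdots \wedge dx_n \in N^n_{e_{a+1}}
$$
is closed and killed by $\Psi_1,\dots,\Psi_a$. Therefore $\pi(\omega)$ is a
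boundary in $\Kos_\Psi(\Omega)$. This complex is quasi-isomorphic to the common
kernel of the $\Psi_i$ on $\Omega$, which consists of the forms of degree less
than $q$ in each variable. For a boundary in that subcomplex, the coefficient of
$\prod_{i \leq a} x_i^{[q-1]}dx_i$ is zero. For $\pi(\omega)$ this coefficient is
$\pm\lambda \prod_i \binom{q-1}{E_i}$, and the binomial coefficients are prime to
$p$. This contradiction proves (3).
\end{proof}

\noindent
The upper bounds in this note are integral statements, and they can disappear
when $p$ is inverted.

\begin{example}
\label{example-isogeny}
Let $X = \Spec(W[x]/(x^p))$ and $S = X_0$, so that $c = 0$. For $P = W[x]$, the
envelope $D$ has the basis $y_w = x^w/\lfloor w/p \rfloor!$ with $w \geq 0$. For
$w > 0$ we have $dy_w = w\,y_{w-1}dx$ if $p \nmid w$, and
$dy_w = p\,y_{w-1}dx$ if $p \mid w$. So the crystalline cohomology is $W$ in
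degree $0$ and an infinite-dimensional $k$-vector space in degree $1$. The de
Rham cohomology of $X$ is $W$ in degree $0$ and $k$ in degree $1$. Thus
$\delta(\cO) = 1$, in agreement with Theorem \ref{theorem-main}, while the
comparison map becomes an isomorphism after inverting $p$.
\end{example}

\end{document}
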